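# Kernels of polarizations over finite fields, up to isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howe determined, up to Jordan–Hölder equivalence, the finite group schemes that are kernels of polarizations in a given isogeny class over a finite field. We study the same question up to isomorphism, with the pairing on the kernel prescribed as well. We show that Howe's obstruction is the only one as soon as an explicit power of the group scheme embeds in a variety in the class, apart from an exception at 2 caused by real Weil numbers. For group schemes of odd order that embed in a variety in the class, it is also enough to replace the class by its cube, and the exponent 3 is best possible. Some such hypothesis is needed: we prove that the unrestricted problem is NP-hard.

## 1. Introduction

The kernel of a polarization is a finite group scheme with a non-degenerate alternating pairing, and one would like to know which such objects occur in a given isogeny class. Let $k$ be a field with $q=p^a$ elements, and let $\mathcal C$ be an isogeny class of abelian varieties over $k$. Let $h$ be its Weil polynomial, and let $R=\mathbf Z[F,V]$ be the ring generated by Frobenius and Verschiebung. Write $\operatorname{Ker}_{\mathcal C}$ for the collection of finite group schemes that embed in some variety in $\mathcal C$. A group scheme is *attainable in* $\mathcal C$ if it is isomorphic to the kernel of a polarization of a variety in $\mathcal C$.

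Howe [4] defines a subgroup $Z(R)$ of the Grothendieck group of finite $R$-modules, a finite two-torsion quotient $\mathcal B(R)$ of $Z(R)$, and an element $I_{\mathcal C}\in\mathcal B(R)$. His main theorem [4, Thm. 1.3] says that $X\in\operatorname{Ker}_{\mathcal C}$ *has the same composition factors as* an attainable group scheme if and only if the class of $X$ lies in $Z(R)$ and maps to $I_{\mathcal C}$. We call this *Howe's condition*. Our aim is to decide whether $X$ itself is attainable.

A *symplectic group scheme* $(X,e)$ is a finite commutative group scheme with a non-degenerate alternating pairing; at $p$ we require the pairing to be alternating on the Dieudonné module. It is *attainable* if it is isomorphic to the kernel of a polarization together with its canonical pairing. We call $X$ *dyadic* if it has a self-dual subgroup scheme of order 2, that is, $\mathbf Z/2\mathbf Z$ for odd $q$ or $\boldsymbol\alpha_2$ for even $q$.

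Every $X\in\operatorname{Ker}_{\mathcal C}$ is the product of its components $X_{\mathfrak m}$ at the maximal ideals of $R$. We call $\mathfrak m$ *critical* if it is fixed by complex conjugation and either contains $p$, or is singular, or lies under a prime that ramifies in a CM factor of $R\otimes\mathbf Q$ over its real subfield. There are finitely many critical ideals.

**(1.1) Theorem.** *Let $(X,e)$ be a symplectic group scheme with $X\in\operatorname{Ker}_{\mathcal C}$. If $X$ is dyadic, assume that $x^2-q$ does not divide $h$. Suppose that for every critical ideal $\mathfrak m$ the group scheme $(X_{\mathfrak m})^{c}$ lies in $\operatorname{Ker}_{\mathcal C}$, where $c=100a^2n^3$ and $n$ is the number of composition factors of $X_{\mathfrak m}$. Then $(X,e)$ is attainable in $\mathcal C$ if and only if $X$ satisfies Howe's condition.*

There is no restriction on the Newton polygon or on the order of $X$, and $\mathcal C$ may be simple. The proviso about $x^2-q$ cannot be omitted, because in the excluded case there is a further necessary condition. We call it *admissibility* and reduce it to a single identity in Lemma 2.1; in all other cases it holds automatically.

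For powers of an isogeny class we can use a constant that does not depend on $X$.

**(1.2) Theorem.** *Let $(X,e)$ be a symplectic group scheme with $X\in\operatorname{Ker}_{\mathcal C}$, and let $\nu\ge3$. If $X$ is dyadic, assume that $\nu\ge6$ when $q$ is odd and that $\nu\ge5a+1$ when $q$ is even. Then $(X,e)$ is attainable in $\mathcal C^\nu$ if and only if $e$ is admissible and $X$ satisfies Howe's condition for $\mathcal C^\nu$.*

Product polarizations show that $I_{\mathcal C^3}=3I_{\mathcal C}=I_{\mathcal C}$. Thus a non-dyadic symplectic subgroup scheme of $A$ that satisfies Howe's condition is, with its given pairing, the kernel of a polarization of a variety isogenous to $A^3$.

One might hope that Theorem 1.1 holds with $c=1$, or at least that a few more easily computed invariants settle the general case. The first hope is false, and so is the second unless P = NP.

**(1.3) Theorem.**

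(a) *There are a simple ordinary isogeny class $\mathcal C$ and a symplectic group scheme $X\in\operatorname{Ker}_{\mathcal C}$ of odd order such that $X$ satisfies Howe's condition for every $\mathcal C^\nu$, but is attainable in $\mathcal C^\nu$ only for $\nu\ge3$.*

(b) *It is NP-hard to decide whether an étale group scheme $X$ is attainable in an ordinary isogeny class $\mathcal C$, even if $X$ is known to be symplectic, to lie in $\operatorname{Ker}_{\mathcal C}$, and to satisfy Howe's condition. Here $\mathcal C$ is given by $h$, and $X$ is given as an abelian group with an automorphism.*

In §3 we give a necessary and sufficient condition for attainability, valid for all $\mathcal C$ and all $(X,e)$, in terms of local representation problems. In §4 we solve these problems by lifting $e$ to a form of small rank, which proves Theorem 1.2. That method requires $h$ to have repeated factors. To prove Theorem 1.1 we show in §5 that an anisotropic space contains an almost self-dual lattice with boundedly many generators, and in §6 we compare this lattice with one that needs many generators. Theorem 1.3 is proved in §7. We do not know whether $c$ can be taken independent of $X$, or whether $\nu\ge 3$ suffices for dyadic $X$.

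Work related to [4] has mostly concerned principal polarizations. The element $I_{\mathcal C}$ is computed for ordinary classes in [3], surfaces are treated in [5], and products in [14]; we take $I_{\mathcal C}$ as given. Algorithms for listing polarizations in certain classes appear in [2] and [9]. Closest to our question is a theorem of Lin, Xue, and Yu [8], who decide when $\ker F$ is the kernel of a polarization of a variety over $\mathbf F_p$ with $F^2=-p$. Their answer already shows that Howe's condition is not always sufficient.

Our model is Nikulin's existence theorem for lattices with a given discriminant form [11]. The use of overlattices and residues in §3 is classical; see [1], [11], and [16]. Theorem 1.2 is in the spirit of Zarhin's trick [19]. In §5 we adapt Trotter's trace function [17] and the proof of Milnor's exact sequence, and we rely on two theorems of Leep [6], [7].

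*Convention.* Varieties, group schemes, and morphisms are defined over $k$. We fix identifications $\mathbf Z_\ell(1)\cong\mathbf Z_\ell$ for all $\ell\ne p$.

## 2. Preliminaries

Write $h=\prod h_i^{m_i}$ with the $h_i$ distinct and irreducible, and write $K=R\otimes\mathbf Q=\prod K_i$ accordingly. Each $K_i$ is either a CM-field with real subfield $K_i^+$, or a totally real field in which $F=V$. Let $\eta$ be the product of the minimal polynomials of $F+V$ in the CM factors, evaluated at $F+V$.

Fix a prime $\ell$. Put $(W,\kappa,b)=(\mathbf Z_\ell,q,1)$ if $\ell\ne p$, and $(W,\kappa,b)=(W(k),p,a)$ if $\ell=p$. Let $D=W[f,v]$ be the ring with relations $fv=vf=\kappa$, $fw=\sigma(w)f$, and $wv=v\sigma(w)$, where $\sigma$ generates $\operatorname{Aut}(W/\mathbf Z_\ell)$. We normalize covariant Tate and Dieudonné modules to be $D$-modules on which $F=f^b$ and $V=v^b$.

The ring $D$ has an involution $*$ that fixes $W$ and exchanges $f$ and $v$. Its ring-theoretic symmetric elements form the group $D^+=W+\{d+d^*\}$, and every skew element has the form $d-d^*$. If $\omega$ is a monic polynomial of degree $\delta>0$ in $F+V$, then $D/\omega D$ is free over $W$, with basis
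$$1,f,\dots,f^{b\delta},v,\dots,v^{b\delta-1}. \tag{1}$$

A *form* on a $D$-module is a $\mathbf Z_\ell$-bilinear map $\phi$ to $\mathbf Q_\ell$ or $\mathbf Q_\ell/\mathbf Z_\ell$ with $\phi(dx,y)=\phi(x,d^*y)$. Its transpose $\phi^t$ is again a form. A module with an alternating form is *anisotropic* if the form vanishes on no non-zero submodule. A *lattice* is a $D$-module that is free of finite rank over $\mathbf Z_\ell$; a lattice in a vector space is *full* if it spans. A lattice is *integral* for a form $\psi$ if $\psi$ takes values in $\mathbf Z_\ell$ on it. The dual of a full lattice $T$ is written $T^\vee$.

We use the following standard facts ([10, §§20–23], [12], [18, Ch. 1–2]).

- A finite commutative group scheme $X$ corresponds to a family of finite $D$-modules $M=M_\ell(X)$. A symplectic structure is a non-degenerate alternating form $e$ on each of them.
- A variety $A\in\mathcal C$ has a semisimple rational module $U=U_\ell$, whose endomorphism ring is $(\operatorname{End}A)\otimes\mathbf Q_\ell$. Varieties with a quasi-isogeny to $A$ correspond to families of full lattices in the $U_\ell$, almost all equal to those of $A$. In particular, $X\in\operatorname{Ker}_{\mathcal C}$ if and only if each $M_\ell(X)$ is a quotient of a lattice in $U_\ell$.
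- A polarization $\lambda$ gives a non-degenerate alternating form $\psi_\lambda$ on each $U_\ell$; at $p$ we take the trace of the usual $W$-bilinear form. A family of integral full lattices $T$ as above gives a polarized variety whose kernel corresponds to the modules $T^\vee/T$ with their induced forms.

Let $\Lambda$ be the image of $D$ in $\operatorname{End}U$. Then $\Lambda\otimes\mathbf Q$ is a product of central simple algebras of degree $b$ over the completions $K_{\mathfrak P}$ with $\mathfrak P\mid\ell$. The *rank at* $\mathfrak P$ of a $\Lambda$-module is $b^{-1}$ times the $K_{\mathfrak P}$-dimension of its rational $\mathfrak P$-component. Thus $\Lambda$ has rank $b$, and $U$ has rank $m_i$ at the primes of $K_i$. The rank of a $\mathbf Q_\ell$-valued form is the rank of the quotient by its left kernel. Transposition exchanges the ranks at $\mathfrak P$ and $\overline{\mathfrak P}$.

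By Hermitian Morita theory and the classification of Hermitian forms over local fields [16, Ch. 10], non-degenerate alternating forms on modules supported at $\{\mathfrak P,\overline{\mathfrak P}\}$ fall into three cases.

- If $\mathfrak P\ne\overline{\mathfrak P}$, they are hyperbolic and are determined by their rank.
- If $K_i$ is real, the Rosati involution is of symplectic type. The forms correspond to alternating spaces or to quaternionic Hermitian spaces, and are again determined by their rank.
- Otherwise we call $\mathfrak P$ *unitary*. The endomorphism algebra splits at $\mathfrak P$, and the forms correspond to Hermitian spaces over $K_{\mathfrak P}$. There are two of each positive rank, distinguished by the determinant modulo norms.

An alternating form $e$ on a finite $\Lambda$-module is *admissible* if $e(x,dx)=0$ for all $x$ and all symmetric $d\in\Lambda$. This identity holds for $\mathbf Q_\ell$-valued alternating forms, so attainable pairings are admissible.

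**(2.1) Lemma.** *Let $(X,e)$ be symplectic, with $X\in\operatorname{Ker}_{\mathcal C}$. If $X$ is not dyadic, or if $x^2-q$ does not divide $h$, then $e$ is admissible. Otherwise $e$ is admissible if and only if $e(x,\eta Fx)=0$ for all $x\in M_2(X)$.*

*Proof.* We always have $e(x,(d+d^*)x)=0$ and $e(x,w^2x)=0$ for $w\in W$. The squares span $W$, so $e(x,dx)=0$ for $d\in D^+$.

Suppose $\ell$ is odd or $X$ is not dyadic. Then there is a $\theta\in R\otimes\mathbf Z_\ell$ with
$$\theta+\theta^*=1\quad\text{on }M. \tag{2}$$
For odd $\ell$ take $\theta=1/2$. For $\ell=2$ take $\theta=F/(F+V)$ on the support of $M$; this is possible because the only maximal ideal that can contain $2$ and $F+V$ is $(2,F-q,V-q)$. A symmetric $d$ now acts as $\theta d+(\theta d)^*$, so $e$ is admissible at $\ell$.

In general let $\ell=2$, and suppose $d\in D$ has symmetric image in $\Lambda$. By (1), the annihilator of the CM part of $U$ is $\eta D$. Hence $d-d^*=\eta(y-y^*)$ for some $y$, and modulo $D^+$ we may assume $d=\eta y$. Then $y$ has symmetric image in the quotient $\Lambda_0$ of $D$ that acts faithfully on the real part of $U$.

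If $\Lambda_0=0$ we are done. Otherwise $\Lambda_0$ is graded by $\mathbf Z/b'\mathbf Z$ with $\deg f=1$, where $b'=b$ if $h$ has one real root and $b'=2b$ if it has two. The involution negates degrees, and the part of degree $0$ is $W$. So the symmetric elements of $\Lambda_0$ come from $D^+$, except perhaps for those in $Wf^{b'/2}$ when $b'$ is even.

If $b'=b$, the involution on $Wf^{b/2}$ is semilinear for a non-trivial automorphism of the unramified ring $W$, so its fixed elements are traces. If $b'=2b$, the exceptional part is $WF$, and all its elements are symmetric. Since squares span $W$, the resulting conditions reduce to $e(x,\eta Fx)=0$. ∎

For example, let $q$ be odd and $h=(x^2-q)^2$, and let $X$ be $(\mathbf Z/2\mathbf Z)^2$ with Frobenius exchanging the factors. Then $X$ is symplectic, lies in $\operatorname{Ker}_{\mathcal C}$, and satisfies Howe's condition for every power of $\mathcal C$. It is attainable in no power, because $e(x,Fx)$ is not identically zero.

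## 3. Kernels of polarizations

Let $\psi$ be a non-degenerate alternating form on $U$. We say that $\psi$ *represents* $(M,e)$ if there is a surjection onto $M$, from a lattice in $U$, that takes $\psi\bmod\mathbf Z_\ell$ to $e$. Since $e$ is non-degenerate, it is equivalent to ask for generators $x_i$ of $M$ and vectors $z_i\in U$ with $\psi(dz_i,z_j)\equiv e(dx_i,x_j)$ for all $d,i,j$.

Write $[M]$ for the class of $M$ in the Grothendieck group of finite $D$-modules modulo the classes of the modules $Y\oplus\widehat Y$, where $\widehat Y$ is the dual of $Y$. The *residue* of $\psi$ is $\partial\psi=[T^\vee/T]$ for any integral full lattice $T$. It does not depend on $T$.

**(3.1) Proposition.** *There is an integral full lattice $T\subset U$ with $T^\vee/T\cong(M,e)$ if and only if $\psi$ represents $(M,e)$ and $\partial\psi=[M]$.*

*Proof.* The conditions are clearly necessary. Conversely, let $L\to M$ be a surjection as in the definition. By adding a sufficiently small full lattice we may assume that $L$ is full. The kernel is $N=L\cap L^\vee$, and
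$$N^\vee/N=L/N\perp L^\vee/N.$$
Choose a maximal integral lattice $T$ between $N$ and $L^\vee$. Then $T^\vee/T=M\perp M'$ with $M'$ anisotropic and $[M']=0$. We show that $M'=0$.

Every simple submodule of $M'$ is non-degenerate, so $M'$ is an orthogonal sum of self-dual simple modules. Each occurs an even number of times, because $[M']=0$. Suppose $Y$ occurs twice, with forms $e_1$ and $e_2$.

The module $Y$ is one-dimensional over the finite field $\operatorname{End}Y$; for $\ell=p$ it is $k$, with $f=v=0$. The adjoint involution on this field is non-trivial. Otherwise we would have $e_1(u^2x,x)=e_1(ux,ux)=0$ for all $u$, and hence $e_1=0$, since every element of a finite field is a sum of squares.

Write $e_2(x,y)=e_1(x,cy)$ with $c$ symmetric, and choose $u$ with $u^*uc=-1$. The graph of $u$ is an isotropic submodule of $Y\perp Y$, a contradiction. ∎

The last step is the module version of [4, Prop. 5.2].

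**(3.2) Corollary.** *Suppose $X$ satisfies Howe's condition. Suppose also that, for every $\ell$, every non-degenerate alternating form on $U_\ell$ with residue $[M_\ell(X)]$ represents $(M_\ell(X),e)$. Then $(X,e)$ is attainable.*

*Proof.* Howe's theorem gives a polarization $\lambda$ whose kernel has the same composition factors as $X$. Apply Proposition 3.1 to $\psi_\lambda$ at the primes dividing the order of $X$, and leave the other lattices unchanged. ∎

The modules $U$ and $M$ split orthogonally according to the pairs $\{\mathfrak m,\overline{\mathfrak m}\}$ of maximal ideals of $R$, so the hypothesis can be checked one pair at a time.

We can also state an exact criterion. Fix a polarized variety $(A,\lambda)$ in $\mathcal C$. The *sign* of a form $\psi$ on $U_\ell$ is the vector over $\mathbf F_2$, indexed by the CM factors $K_i$, whose $i$th entry counts the unitary primes of $K_i$ over $\ell$ at which $\psi\not\cong\psi_\lambda$. Let $\Sigma_\ell$ be the set of signs of the forms that represent $(M_\ell(X),e)$ and have residue $[M_\ell(X)]$.

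**(3.3) Theorem.** *A symplectic group scheme $(X,e)$ is attainable in $\mathcal C$ if and only if there are elements $\sigma_\ell\in\Sigma_\ell$, almost all zero, whose sum is zero.*

*Proof.* The pullbacks to $A$ of polarizations in $\mathcal C$ along quasi-isogenies are the maps $\lambda\alpha$, where $\alpha\in(\operatorname{End}A)\otimes\mathbf Q$ is Rosati-symmetric and totally positive [10, §21]. The forms $\psi_{\lambda\alpha}$ and $\psi_\lambda$ differ exactly at the unitary primes where $\operatorname{Nrd}\alpha$ is not a local norm.

By [4, Thm. 4.1], the reduced norms of such $\alpha$ in a CM factor are all the totally positive elements of $K_i^+$. By class field theory, the sets of primes at which such an element fails to be a norm are exactly the finite sets of unitary primes of even cardinality.

Necessity follows. For sufficiency, choose forms with signs $\sigma_\ell$, taking $\psi_\lambda$ for almost all $\ell$. They are then isometric to the forms $\psi_{\lambda\alpha}$ for a single $\alpha$. Use the lattices of $A$ at the primes not dividing the order of $X$ where they are self-dual for $\psi_{\lambda\alpha}$, and use Proposition 3.1 at the remaining primes. ∎

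## 4. Lifts of pairings

A *lift* of $(M,e)$ is a $\mathbf Q_\ell$-valued alternating form, on a $\Lambda$-lattice surjecting onto $M$, that reduces to the pullback of $e$.

**(4.1) Lemma.** *Suppose $(M,e)$ has a lift whose rank at the primes of each $K_i$ is at most $m_i$, with strict inequality at unitary primes. Then every non-degenerate alternating form on $U$ represents $(M,e)$.*

*Proof.* By the classification in §2, the quotient of the lift by its kernel embeds isometrically in $U$. At a unitary prime its complement has positive rank, so the determinant of the complement can be chosen freely. ∎

**(4.2) Lemma.** *Let $\Gamma$ be a $\mathbf Z_\ell$-order with involution, and let $\beta$ be a $\mathbf Q_\ell/\mathbf Z_\ell$-valued form on a free $\Gamma$-module $P$ of finite rank.*

(a) *If $\beta$ factors in the first variable through a torsion-free quotient $L$ of $P$, then it is the reduction of a $\mathbf Q_\ell$-valued form with the same property.*

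(b) *If $\beta$ is alternating and admissible, then it is the reduction of a $\mathbf Q_\ell$-valued alternating form.*

*Proof.* For (a), lift the homomorphism $P\to\operatorname{Hom}(L,\mathbf Q_\ell/\mathbf Z_\ell)$ to $\operatorname{Hom}(L,\mathbf Q_\ell)$. For (b), choose a basis $x_i$. The form is given by the characters $d\mapsto\beta(dx_i,x_j)$ of $\Gamma$ for $i<j$, together with characters of $\Gamma/\Gamma^+$ for $i=j$, where $\Gamma^+$ is the group of symmetric elements. Both groups are free over $\mathbf Z_\ell$, so the characters lift. ∎

**(4.3) Proposition.** *Let $(X,e)$ be symplectic, with $X\in\operatorname{Ker}_{\mathcal C}$. If $\ell$ is odd or $X$ is not dyadic, then $(M,e)$ has a lift of rank at most $2m_i$ at the primes of $K_i$. For any $\ell$, if $\mathfrak m\ne\overline{\mathfrak m}$, then $M_{\mathfrak m}\oplus M_{\overline{\mathfrak m}}$ has a lift of rank at most $m_i$, supported over these two ideals.*

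*Proof.* Choose surjections $P\to L\to M$ with $P$ free over $\Lambda$ and $L\subset U$. By Lemma 4.2(a), $e$ is the reduction of a form $\beta$ on $P$ of rank at most $m_i$. With $\theta$ as in (2), put
$$\phi(x,y)=\beta(x,\theta y)-\beta(y,\theta x). \tag{3}$$
This is an alternating form of rank at most $2m_i$, and it reduces to $e(x,(\theta+\theta^*)y)=e(x,y)$. For the second statement let $\theta$ be the idempotent of $\mathfrak m$. The two terms in (3) are then supported at different primes. ∎

When no $\theta$ satisfies (2), we divide by $\theta+\theta^*$ and correct the resulting error.

**(4.4) Proposition.** *Let $\ell=2$, let $X\in\operatorname{Ker}_{\mathcal C}$, and suppose $e$ is admissible. Then $(M,e)$ has a lift of rank at most $b(4m_i+1)$ at the primes of $K_i$.*

*Proof.* We first work over the commutative subring $S=\mathbf Z_2[f,v]$ of $D$ and its image $\Gamma$ in $\Lambda$. Dimensions are taken over a completion $K_{\mathfrak P}$ of $K_i$, so that $\dim\Gamma\le b$.

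Choose an integer $c$, and put $\theta=f-c$ and $t=\theta+\theta^*$. We require that $t$ be invertible in $\Gamma\otimes\mathbf Q$ and, if $\kappa$ is odd, that $1-2c+\kappa\equiv2\bmod4$. Then
$$\mathcal O=S/tS=\mathbf Z_2[f]/(f^2-2cf+\kappa)$$
is the ring of integers of a ramified quadratic extension of $\mathbf Q_2$. Let $\varpi\in S$ reduce to a uniformizer.

*Step one.* Choose $\beta$ as in the preceding proof, but over $\Gamma$. Let $E$ be the quotient of $P$ by the intersection of the left and right kernels of $\beta$. Then $E$ surjects onto $M$, and $\dim E\le2bm_i$.

Define $\phi_1$ on $E$ by (3), with $\theta/t$ in place of $\theta$. We have $\phi_1(x,ty)\equiv e(x,ty)$. So $\gamma=e-\phi_1$ is an admissible alternating $\mathbf Q_2/\mathbf Z_2$-valued form that factors through the finite $\mathcal O$-module $E/tE$.

*Step two.* Choose generators $y_1,\dots,y_r$ of $E$ whose images give a decomposition of $E/tE$ into cyclic modules, some possibly zero. Pull $\gamma$ back to $\Gamma^r$. Its $j$th diagonal block is $c_j\det$, where $\det$ is the determinant pairing of the $\mathbf Z_2$-module $\mathcal O$ and $c_j\in\mathbf Q_2/\mathbf Z_2$. Let $2^{k_j}$ be the order of $c_j$, and arrange that $k_1\ge k_2\ge\cdots$. The annihilator in $\mathcal O$ of the image of $y_j$ lies in $2^{k_j}\mathcal O$.

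Let $u\colon\Gamma^r\to\Gamma$ send the $j$th basis vector to $\varpi^{k_1-k_j}$. Let $\gamma_1$ be the first diagonal block, viewed as a form on $\Gamma$. Put $\gamma'=\gamma-\gamma_1\circ(u\times u)$.

The $j$th diagonal block of $\gamma_1\circ(u\times u)$ also has order $2^{k_j}$. So that of $\gamma'$ is $2c_j'\det$ for some $c_j'$ killed by $2^{k_j}$. For $j<j'$, the $(j,j')$ block of $\gamma_1\circ(u\times u)$ is killed by $2^{k_j}$, because
$$2k_j+(k_1-k_j)+(k_1-k_{j'})\ge2k_1.$$

Let $\rho$ be the form made of the blocks of $\gamma'$ above the diagonal and the diagonal blocks $c_j'\det$. Then $\gamma'=\rho-\rho^t$, and $\rho$ factors through $E$ in the first variable. Lift $\rho$ by Lemma 4.2(a) and $\gamma_1$ by Lemma 4.2(b), and put
$$\phi=(\phi_1+\tilde\rho)-\tilde\rho^{\,t}+\tilde\gamma_1\circ(u\times u).$$
This alternating form reduces to $e$. Its quotient by its kernel has dimension at most
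$$2\dim E+\dim\Gamma\le b(4m_i+1).$$
If $q$ is odd then $S=D$, and we are done.

*Step three.* If $q$ is even, consider the $\Lambda$-lattice $W\otimes\Gamma^r$, on which $f$ and $v$ act as $\sigma\otimes f$ and $\sigma^{-1}\otimes v$. The product of the trace form of $W$ with $\phi$ has rank at most $b(4m_i+1)$. It lifts the corresponding form on $W\otimes M$.

Let $(w_j)$ and $(w_j')$ be dual bases of $W$, so that $\sum w_jw_j'=1$. Then $x\mapsto\sum w_j'\otimes w_jx$ is a $D$-linear isometric embedding of $M$ in $W\otimes M$. Restrict to the preimage of $M$. ∎

*Proof of Theorem 1.2.* The conditions are necessary. The multiplicities of $\mathcal C^\nu$ are $\nu m_i$. These exceed $2m_i$ when $\nu\ge3$, and they exceed $b(4m_i+1)$ when $\nu\ge5b+1$. Sufficiency therefore follows from Propositions 4.3 and 4.4, Lemma 4.1, and Corollary 3.2. ∎

## 5. Lattices with few generators

Let $\mathfrak m=\overline{\mathfrak m}$ be a maximal ideal of $R$ over $\ell$. Let $O$ be the completion of $D$ at $\mathfrak m$. This is a local ring, and its radical $\mathfrak r$ has two commuting normal generators $\xi,\zeta$. For $\ell=p$ they are $f$ and $v$; for $\ell\ne p$ they are $\ell$ and a polynomial in $F$. The associated graded ring is a possibly skew polynomial ring in two variables over the field $O/\mathfrak r$. Put $n_0=2(b^2+1)$.

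**(5.1) Proposition.** *Let $U_0\subset U_{\mathfrak m}$ be a submodule with an anisotropic alternating form $\psi$. Then $U_0$ has a full lattice $T$, generated by $n_0$ elements over $O$, with $\ell T\subset T^\vee\subset T$.*

*Proof.* The ring $B=D\otimes\mathbf Q$ is a skew Laurent polynomial ring in $f$, and so is a principal ideal domain. Let $Q$ be its division ring of fractions. Choose a non-constant monic polynomial $\omega$ in $F+V$ that kills $U_0$.

*Step one.* For $z\in Q$, let $z_\infty$ and $z_0$ be the constant terms of the expansions of $z$ in descending and in ascending powers of $f$. Put $\chi(z)=\operatorname{Tr}_{W/\mathbf Z_\ell}(z_\infty-z_0)$. Then $\chi(B)=0$, $\chi(z^*)=-\chi(z)$, and $\chi(dz)=\chi(zd)$ for $d\in B$.

The pairing
$$(x,y)\longmapsto\chi(xy/\omega)\quad\text{on }D/\omega D \tag{4}$$
is perfect over $\mathbf Z_\ell$. Indeed, in the basis (1), the powers of $f$, including $1$, are orthogonal to the positive powers of $v$. Each of the two resulting blocks is anti-triangular, with twisted trace pairings on the antidiagonal.

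It follows that $\psi=\chi\circ\langle\ ,\ \rangle$ for a unique Hermitian form $\langle\ ,\ \rangle\colon U_0\times U_0\to\omega^{-1}B/B$. We call a non-degenerate Hermitian $Q/B$-valued form on a $B$-module of finite length a *linking form*.

*Step two.* Let $H$ be a non-degenerate Hermitian space over $Q$, and let $L$ be a full $B$-lattice contained in its dual $L^\#$. Then $L^\#/L$ is a linking form. Its Witt class depends only on the Witt class of $H$. We claim that every Witt class of linking forms arises in this way.

We use induction on the dimension over $\mathbf Q_\ell$. Each linking form is Witt equivalent to an orthogonal sum of simple ones of no larger total dimension, so it suffices to treat a simple form $Bu$.

Represent $\langle u,u\rangle$ by a symmetric $z\in Q$. After subtracting a symmetric element of $B$, we may assume that $z$ vanishes at $f=\infty$, and hence at $f=0$. Give $H=Q$ the form $xzy^*$, and write $B\cap Bz^{-1}=Bd$. The linking form of the lattice $Bd$ is
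$$B/Bd\ \perp\ Bz^{-1}/Bd.$$
The first summand is $Bu$. The second is isomorphic as a module to $B/Bdz$. It has smaller dimension, because the Laurent polynomial $dz$ has smaller top degree and larger bottom degree than $d$. The claim follows.

We may therefore choose an anisotropic $H$ that gives the class of $U_0$. Take $L$ maximal subject to $L\subset L^\#$. Then $L^\#/L$ is anisotropic, and so is isometric to $U_0$.

*Step three.* We bound $\dim H$. Every quadratic form in more than $8$ variables over the rational function field $\mathbf Q_\ell(F+V)$ is isotropic. This is due to Parimala and Suresh [13] for odd $\ell$, and to Leep [7] for all $\ell$. By [6], over a field of $u$-invariant $u$, any $r$ quadratic forms in more than $r(r+1)u/2$ variables have a common non-trivial zero.

Over $\mathbf Q_\ell(F+V)$, the equation $\langle x,x\rangle=0$ on $H$ consists of $b^2$ quadratic equations in $2b^2\dim H$ variables. Hence $2b^2\dim H\le4b^2(b^2+1)$, that is, $\dim H\le n_0$.

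*Step four.* Choose a finitely generated $D$-submodule $P\subset L$, maximal subject to $P\otimes\mathbf Q=L$ and $\langle P,P\rangle\subset D$. Let $P^\#$ be its $D$-valued dual. Maximality gives $P^{\#\#}=P$. It also gives $\ell(P^\#\cap L)\subset P$: if $z\in P^\#$ and $\ell^2z\in P$, then the form is $D$-valued on $P+D\ell z$.

The ring $D$ is noetherian of global dimension 2. (For $\ell=p$, note that $D/fD$ is a skew polynomial ring over $k$ and that $D[1/f]$ is a skew Laurent polynomial ring over $W$.) So the dual module $P^\#$ is projective, and $O\otimes_DP^\#$ is free of rank $\dim H$. The image $T$ of $P^\#$ in $U_0$ is therefore generated by $n_0$ elements over $O$.

We have $\omega P^\#\subset P^\#\cap L$, so $\ell\langle P^\#,P^\#\rangle\subset\omega^{-1}D$. Thus $\ell T\subset T^\vee$.

Finally, suppose $z\in L^\#$ maps into $T^\vee$. Since (4) is perfect, $\langle\,\cdot\,,z\rangle$ maps $P^\#$ into $(\omega^{-1}D+B)/B=\omega^{-1}D/D$. By projectivity there is a $z'\in\omega^{-1}P$ with $\langle P^\#,z-z'\rangle\subset B$. Then $z-z'\in L$, and $\langle P,z'\rangle\subset B\cap\omega^{-1}D=D$. Hence $z'\in P^\#$, which shows that $T^\vee\subset T$. ∎

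## 6. Critical ideals

We keep the notation of §5. For a finitely generated $O$-module $Y$, let $\mu(Y)$ be its minimal number of generators. For any $O$-module $Y$, let $\tau(Y)$ be the supremum of the lengths of its semisimple subquotients. The function $\tau$ is subadditive in exact sequences and is preserved by duality of finite modules. Also $\tau(Y\otimes\mathbf Q)=\tau(Y)$ for lattices $Y$.

We will use the estimate
$$\tau(O/O\rho)\le j\qquad\text{if }\rho\notin\mathfrak r^j. \tag{5}$$
To see it, consider a left ideal containing $\rho$. Its leading monomials form a monomial ideal in two variables that contains a monomial of degree less than $j$. Such a monomial ideal has at most $j$ minimal generators, and these lift to generators of the left ideal.

A *$j$-pair* for $\psi$ consists of a vector $u\in U_{\mathfrak m}$ and a lattice $T_0\subset U_{\mathfrak m}$ such that $Ou$ and $T_0$ are both integral and
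$$\{d\in O:\psi(du,T_0)\subset\mathbf Z_\ell\}\subset\mathfrak r^j.$$

**(6.1) Lemma.** *Let $(M,e)$ be an $O$-module of length $n$ with $r$ generators and a non-degenerate alternating form. If $\psi$ has a $j$-pair with $j=(n+2)(r+1)$, then $\psi$ represents $(M,e)$.*

*Proof.* Pull $e$ back to $O^r$, with basis $x_1,\dots,x_r$. We first write $e=\beta-\beta^t$, where $\beta$ is a form killed by $\mathfrak r^{n+2}$. Off the diagonal, take $\beta$ to be the part of $e$ above the diagonal.

On the diagonal we need a character $t$ of $O/\mathfrak r^{n+2}$ with $t(d-d^*)=e(dx_i,x_i)$. The right side vanishes on $\mathfrak r^n$ and on the group $O^+$ of symmetric elements. So it suffices to show that $d-d^*\in\mathfrak r^{n+2}$ implies $d\in O^++\mathfrak r^n$.

For $\ell=p$ this can be read off from the expansion of $d$ in powers of $f$ and $v$. For $\ell\ne p$, write $d=d_0+d_1F$ with $d_0,d_1\in O^+$. Then $d-d^*=d_1(F-V)$ and $F-V\notin\mathfrak r^3$, so $d_1\in\mathfrak r^n$.

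Now let $I=(\xi^{n+2},\zeta^{n+2})$. Then $I^r\supset\mathfrak r^j$. Moreover $I^{r-1}/I^r$ is free over $O/I$, with basis the $r$ monomials $\rho_1,\dots,\rho_r$ of degree $r-1$ in the two generators of $I$.

By the definition of a $j$-pair, every character of $O/I^r$ has the form $d\mapsto\psi(du,w)$ with $w\in T_0$. We can therefore choose $w_1,\dots,w_r\in T_0$ with
$$\psi(d\rho_iu,w_{i'})\equiv\beta(dx_i,x_{i'})\qquad\text{for all }d,i,i'.$$
Since $Ou$ and $T_0$ are integral, the vectors $z_i=\rho_iu+w_i$ satisfy $\psi(dz_i,z_{i'})\equiv e(dx_i,x_{i'})$. ∎

**(6.2) Lemma.** *Let $U'\subset U_{\mathfrak m}$ be a submodule on which $\psi$ is non-degenerate, and suppose $U'$ is generated by $r$ elements over $O\otimes\mathbf Q$. If $\tau(U')>2rj+n_0(2j+7)$, then $U'$ contains a $j$-pair.*

*Proof.* Suppose there is no $j$-pair. Write $U'=U_0\perp(U_1\oplus U_2)$, where $U_0$ is anisotropic and $U_1,U_2$ are isotropic submodules in duality.

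If some $u\in U_1$ had annihilator contained in $\mathfrak r^j$, it would form a $j$-pair with a sufficiently large lattice in $U_2$. So no such $u$ exists. As $U_1$ is generated by $r$ elements, (5) gives $\tau(U_1)\le rj$. Likewise $\tau(U_2)\le rj$. It remains to show that $\tau(U_0)\le n_0(2j+7)$.

We first find an integral full lattice $T_0\subset U_0$ with
$$\ell T_0^\vee\subset T_0\qquad\text{and}\qquad\mu(T_0)\ge\tau(U_0). \tag{6}$$
Since $U_0$ is anisotropic, it is an orthogonal sum of components at primes $\mathfrak P=\overline{\mathfrak P}$, and we may treat these separately.

If $\ell\ne p$, let $\Lambda'$ be the ring of integers of $K_{\mathfrak P}$. If $\ell=p$, let $\Lambda'$ be generated by the image of $D$ and by $(f/v)^{\pm1}$; this is an order because $F/V$ is a unit at $\mathfrak P$. In both cases $\Lambda'$ is stable under $*$. Let $T_0$ be a maximal integral $\Lambda'$-lattice. The argument of step four above gives $\ell T_0^\vee\subset T_0$.

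One of the generators of $\mathfrak r$, say $\xi$, satisfies $\mathfrak rT_0=\xi T_0$. Hence every lattice $L$ in this component has
$$\mu(L)\le\operatorname{length}(L/\xi L)\le\operatorname{length}(T_0/\xi T_0)=\mu(T_0).$$
This proves (6).

Now take $T$ from Proposition 5.1, with generators $u_1,\dots,u_{n_0}$. The lattice $\ell T$ is integral and $(\ell u_i,T_0)$ is not a $j$-pair. So there are $\rho_i\notin\mathfrak r^j$ with $\ell\rho_iu_i\in T_0^\vee$.

Put $N=T_0\cap\ell^{-1}T^\vee$. The module $T_0/N$ is dual to $(\ell T+T_0^\vee)/T_0^\vee$, which is a quotient of $\bigoplus O/O\rho_i$. Thus $\tau(T_0/N)\le n_0j$.

The lattice $N$ lies in $\ell^{-1}T$ and contains the $n_0$ vectors $\ell^2\rho_iu_i$. Its quotient by the submodule they generate is a subquotient of $\bigoplus O/O\ell^3\rho_i$. Since $\ell\notin\mathfrak r^3$, we have $\ell^3\rho_i\notin\mathfrak r^{j+6}$, and so $\mu(N)\le n_0+n_0(j+6)$. Therefore
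$$\tau(U_0)\le\mu(T_0)\le\mu(N)+\tau(T_0/N)\le n_0(2j+7).\qquad\blacksquare$$

*Proof of Theorem 1.1.* Howe's condition is necessary. For the converse we check the hypothesis of Corollary 3.2 at each maximal ideal $\mathfrak m$ with $M_{\mathfrak m}\ne0$. The pairing is admissible by Lemma 2.1. If $\mathfrak m\ne\overline{\mathfrak m}$, Proposition 4.3 and Lemma 4.1 apply.

Suppose $\mathfrak m=\overline{\mathfrak m}$ is not critical. Then $\ell\ne p$, and $R_{\mathfrak m}$ is the ring of integers of a completion of some $K_i$. Hence $M_{\mathfrak m}$ is generated by $m_i$ elements.

If $K_i$ is real, Lemma 4.2(b) gives a lift of rank at most $m_i$, and Lemma 4.1 applies. Otherwise the prime is inert in $K_i/K_i^+$. Then $M_{\mathfrak m}$ is an orthogonal sum of at most $m_i$ cyclic modules, so it is $T^\vee/T$ for a diagonal Hermitian lattice of rank $m_i$. Over an unramified extension a Hermitian space is determined by its rank and its residue. So every form on $U_{\mathfrak m}$ with residue $[M_{\mathfrak m}]$ represents $M_{\mathfrak m}$.

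Finally suppose $\mathfrak m$ is critical. Write $M=M_{\mathfrak m}$, and let $r\le n$ be its number of generators. Decompose $U=U'\perp U''$, where $U'$ consists of the factors with $m_i\le br$ and $U''$ of those with $m_i>br$. Let $J\subset D$ be the annihilator of $U''$.

If $JM=0$, then $M$ is a quotient of $(D/J)^r$. The proof of Lemma 2.1 applies to the isogeny class formed by the factors in $U''$, so $e$ is admissible over $D/J$. Lemma 4.2(b) gives a lift of rank at most $br$, supported on these factors. By Lemma 4.1, every non-degenerate alternating form on $U$ represents $M$.

If $JM\ne0$, choose a lattice $L\subset U_{\mathfrak m}$ that surjects onto $M^c$. Then $JL\subset U'_{\mathfrak m}$ surjects onto $(JM)^c$, so $\tau(U'_{\mathfrak m})\ge c$. The module $U'_{\mathfrak m}$ is generated by $r$ elements over $O\otimes\mathbf Q$. With $j=(n+2)(r+1)\le6n^2$ and $n_0\le4a^2$, we have
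$$2rj+n_0(2j+7)\le12n^3+76a^2n^2<c.$$
By Lemmas 6.2 and 6.1, every non-degenerate alternating form on $U$ represents $M$. ∎

The monomials used in Lemma 6.1 show that any finite $O$-module is a subquotient of $O/\mathfrak r^j$ for large $j$. Thus the hypothesis of Theorem 1.1 at $\mathfrak m$ holds for a simple ordinary class whenever $h(F)$ lies in a sufficiently high power of $\mathfrak r$.

## 7. Examples

In this section $\mathcal C$ is ordinary and $\ell\ne p$ is odd. Then $R\otimes\mathbf Z_\ell=D/\eta D$. Using (4) with $\omega=\eta$, we identify alternating forms on $R_{\mathfrak m}^r$ with Hermitian matrices over $K_{\mathfrak m}=R_{\mathfrak m}\otimes\mathbf Q$.

A form on a finite module with $r$ chosen generators has a Hermitian Gram matrix $G$, well defined modulo $R_{\mathfrak m}$. It is represented by $\psi$ if and only if some $r$ vectors have Gram matrix congruent to $G$. For symmetric $g\in K_{\mathfrak m}$, let $M_g$ be the cyclic non-degenerate module with Gram matrix $(g)$. As a module, $M_g\cong(R_{\mathfrak m}+gR_{\mathfrak m})/R_{\mathfrak m}$.

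Call $\mathfrak m$ *inert* if $\mathfrak m=\overline{\mathfrak m}$ and $F-V\notin\mathfrak m$. At an inert ideal, any two non-degenerate alternating forms on a finite module $M$ are isometric. Indeed, they differ by a symmetric unit of $\operatorname{End}M$. Modulo the radical, the involution is of the second kind over finite fields, so this unit has the form $x^*x$. Such an expression lifts through the radical because $\ell$ is odd.

*Proof of Theorem 1.3(a).* Let
$$\eta(s)=\prod_{i=1}^7(s-3^7i)-3^6.$$
This polynomial has seven real roots and is congruent to $s^7-3^6$ modulo $3^7$. For a large prime $p\equiv1\bmod3$, the polynomial $h=x^7\eta(x+p/x)$ defines a simple ordinary class $\mathcal C$ over $\mathbf F_p$. Since $[K^+:\mathbf Q]$ is odd, [4, Cor. 6.3 and Prop. 7.1] give $\mathcal B(\mathcal O_K)=0$ and $I_{\mathcal C^\nu}=0$ for all $\nu$.

The only ideal of $R$ over $3$ is the inert ideal $\mathfrak m=(3,s)$, where $s=F+V$. The algebra $K_{\mathfrak m}$ is a field with the same residue field $\mathbf F_9$ as $R_{\mathfrak m}$. Its normalized valuation has $\operatorname{val}s=6$ and $\operatorname{val}3=7$. The valuations of the non-zero elements of $R_{\mathfrak m}$ form the semigroup $\Gamma$ generated by $6$ and $7$.

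Put $\varpi=3/s$, $g=\varpi^2+\varpi^5$, and $g'=s/g$. Let $X$ correspond to $M=M_g\perp M_{g'}$. The Gram matrix $\operatorname{diag}(g,g')$ is congruent to the rank-one matrix
$$\begin{pmatrix}g&s\\1&g'\end{pmatrix},$$
whose rows generate a lattice surjecting onto $M$. So $X\in\operatorname{Ker}_{\mathcal C}$. The class of $X$ comes from $Z(\mathcal O_K)$, so Howe's condition holds for every $\mathcal C^\nu$.

We compute the length of $M$ by counting valuations. The valuations on $R_{\mathfrak m}+gR_{\mathfrak m}$ that lie outside $\Gamma$ are
$$2,\ 8,\ 9,\ 15,\ 16,\ 17,\ 22,\ 23,\ 29.$$
All but $17$ lie in $2+\Gamma$, and $17=\operatorname{val}(gs^2-9)$. There are no others, because cancellation first occurs at $14$. So $M_g$ has length $9$.

Next, $M_{g'}\cong(gR_{\mathfrak m}+sR_{\mathfrak m})/gR_{\mathfrak m}$. The sets $2+\Gamma$ and $6+\Gamma$ first meet at $20$, and their union contains every larger integer. So the new valuations are
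$$6,\ 12,\ 13,\ 18,\ 19,\ 24,\ 25,\ 31.$$
Thus $M_{g'}$ has length $8$, and $M$ has odd length.

A Hermitian matrix congruent to $\operatorname{diag}(g,g')$ has determinant
$$(g+\alpha)(g'+\alpha')-\beta\bar\beta=s+(\alpha\alpha'-\beta\bar\beta)+\alpha'g+\alpha g'$$
with $\alpha,\alpha',\beta\in R_{\mathfrak m}$. If $\alpha\alpha'-\beta\bar\beta$ is a unit, the valuation is $0$. Otherwise it is $2$ if $\alpha'$ is a unit, $4$ if only $\alpha$ is a unit, and $6$ if neither is.

The determinant therefore never vanishes, so no space of rank one represents $M$. A space of rank two that represents $M$ has a determinant of even valuation. Its residue is then zero, and so differs from $[M]$. Since the pairing on $X$ is unique up to isometry, $X$ is attainable in neither $\mathcal C$ nor $\mathcal C^2$. It is attainable in all higher powers by Theorem 1.2. ∎

*Proof of Theorem 1.3(b).* By Schaefer's dichotomy theorem [15], the following problem is NP-complete. Given $N$ clauses, each a list of four Boolean variables, decide whether some assignment makes exactly one entry of each clause true.

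By repeating every clause we may assume that each variable occurs an even number of times. Number the occurrences $1,\dots,4N$. They are partitioned into *clause blocks*, and also into *variable blocks*. All blocks have even size.

*Step one: the construction.* Assign distinct primes $\ell_J>4N$, of polynomial size, to the blocks $J$. Let $q$ be the least power of $2$ with $\sqrt q>\prod\ell_J^4$. Choose integers $\tau_J$ such that $\tau_J^2-4q$ is a non-square modulo $\ell_J$. Choose odd integers $0<t_i<2\sqrt q$ with
$$t_i\equiv\tau_J+i\ell_J^3\pmod{\ell_J^4}\quad\text{if }i\in J,\qquad t_i\equiv\tau_J+1\pmod{\ell_J}\quad\text{if }i\notin J.$$
The $t_i$ are distinct. Let $E_i$ be an ordinary elliptic curve over $\mathbf F_q$ of trace $t_i$, and let $\mathcal C$ be the class of $\prod E_i^2$.

The ideal $\mathfrak m_J=(\ell_J,F+V-\tau_J)$ is inert, and the factors $K_i$ through it are those with $i\in J$. Writing $\ell=\ell_J$, the symmetric part of $R_{\mathfrak m_J}$ is
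$$R^+_{\mathfrak m_J}=\mathbf Z_\ell[\ell^3y]\subset\mathbf Z_\ell^J,$$
where the coordinates $y_i\equiv i$ of $y$ are distinct modulo $\ell$. Put $g_J=y$ for a clause block and $g_J=\ell y$ for a variable block. The basis $1,\ell^3y,\ell^6y^2,\dots$ shows that $M_{g_J}$ has length $3(|J|-1)$ in the first case and $2(|J|-1)$ in the second.

Let $\Delta$ be the odd part of $\prod_{i<j}(t_i-t_j)\prod_i(t_i^2-4q)$, and put $\delta=F-V$. Start with the module $(R/\Delta\delta R)^2$ and the Gram matrix
$$(\Delta\delta)^{-1}\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{7}$$
Replace its component at each $\mathfrak m_J$ by $M_{\ell_J^{-2}}\perp M_{g_J}$. This defines an étale symplectic group scheme $X$ of odd order, computable in polynomial time.

The module has two generators, so $X\in\operatorname{Ker}_{\mathcal C}$. Its class lies in $Z(R)$ by [4, Lem. 5.1]. The generating primes of $\mathcal B(R)$, in the sense of [4, §6], have residue fields $\mathbf F_{\ell^2}$ and so come from $\mathcal B(\mathcal O_K)$, which is zero by [4, Cor. 6.3]. Hence Howe's condition holds.

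*Step two: the global condition.* For a form on $U_\ell$, let $\epsilon_{\ell,i}\in\mathbf F_2$ be $0$ or $1$ according as its $i$th component, which has rank two, is hyperbolic or not. For the product polarization, $\epsilon_{\ell,i}=1$ exactly when $-1$ is not a local norm from $K_i$. This happens for an odd number of $\ell$. By Theorem 3.3, local forms come from a polarization exactly when
$$\sum_\ell\epsilon_{\ell,i}=1\qquad\text{for every }i. \tag{8}$$

*Step three: ideals other than the $\mathfrak m_J$.* At these ideals $X$ is realized by the free lattice with Gram matrix (7), which is hyperbolic. We claim that every realization, for any pairing on $X$, is hyperbolic.

This is clear if $\mathfrak m\ne\overline{\mathfrak m}$, a case that includes the ideals over $2$. It is also clear if $\Delta\notin\mathfrak m$, for then the lattice is self-dual over an unramified maximal order.

In the remaining case, lifts of the two generators have Gram matrix $(\Delta\delta)^{-1}H$, where $H\in\mathrm{GL}_2(R_{\mathfrak m})$ is skew-Hermitian. We need $\det H$ to be a norm in each factor. If $\delta\notin\mathfrak m$, every symmetric unit is a norm. If $\delta\in\mathfrak m$, the diagonal entries of $H$ lie in $\mathfrak m$, so $\det H\equiv H_{12}\overline{H_{12}}\bmod\mathfrak m$, and again it is a norm.

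*Step four: the ideals $\mathfrak m_J$.* Here the pairing is unique up to isometry. Diagonalizing a Hermitian matrix congruent to $\operatorname{diag}(\ell^{-2},g_J)$ gives a form equivalent to $\langle1,g_J+d\rangle$ with $d\in R^+_{\mathfrak m_J}$, and every such $d$ occurs.

Thus $\epsilon_{\ell,i}$ is the parity of the valuation of the $i$th coordinate of $g_J+d$, whenever that coordinate is non-zero. The residue condition of Proposition 3.1 says that $\sum_{i\in J}\epsilon_{\ell,i}$ is odd for a clause block and even for a variable block. Note that $d$ is congruent to a scalar modulo $\ell^3$.

For a clause block, at most one coordinate of $y+d$ is a non-unit. So exactly one $\epsilon_{\ell,i}$ equals $1$. Each position $i$ occurs, by taking $d=\ell-y_i$.

For a variable block, either all coordinates of $\ell y+d$ are units, or all but at most one have valuation $1$. Since $|J|$ and the sum are even, the $\epsilon_{\ell,i}$ are all equal. Both values occur, by taking $d=1$ and $d=\ell^3-\ell y_i$.

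Declare a variable true when its block has value $0$. Each index $i$ lies in one clause block and one variable block. So (8) says that an occurrence is the one selected by its clause exactly when its variable is true. Hence $X$ is attainable if and only if the instance is satisfiable. ∎
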